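\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Dt}{\widetilde\Delta}
\newcommand{\F}{{\cal F}}
\newcommand{\M}{{\cal M}}
\newcommand{\Nm}{{\cal N}}
\begin{document}

\title{Brinkman-Rice transition of the Gutzwiller wave function\\
in the three-band Hubbard model: An exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gutzwiller wave function for the three-band Hubbard model on the CuO$_2$ plane is studied at $U_d\to\infty$ in the thermodynamic limit, without approximation or numerical sampling. At half-filling, a Brinkman-Rice transition is shown to occur if and only if the fully projected Fermi sea has a spontaneous staggered magnetization $m_0>0$. The critical charge transfer energy satisfies $2.81/m_0\le\Delta_0^{\rm c}/|t_{pd}|\le3.98/m_0$. The positivity of $m_0$ is not proved here, but it is shown to follow from the N\'eel order found in published Monte Carlo studies. With that input the transition, previously reported to be absent, does occur, at $\Delta_0^{\rm c}\lesssim12|t_{pd}|$. A charge gap is shown to be impossible while the optimal $d$-hole fraction is below unity, and to open at large $\Delta_0$ if $m_0>0$. The momentum distribution function inside the Fermi surface is obtained in closed form.
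\end{abstract}
\maketitle

\section{INTRODUCTION}

The Gutzwiller wave function (GF) is the simplest variational state in which a local repulsion suppresses charge fluctuations \cite{Gutzwiller}. In the Gutzwiller approximation (GA) it undergoes the Brinkman-Rice (BR) transition at half-filling: beyond a finite coupling, the optimal state has no charge fluctuations at all \cite{BR}. In finite dimensions this transition is generally regarded as an artifact of the GA. For the single-band Hubbard model it is absent in the exact one-dimensional solution \cite{MV}, it was not seen in variational Monte Carlo (VMC) calculations \cite{YS}, and it has been argued to be absent in every finite dimension \cite{vDGV}.

For the three-band model \cite{Emery}, Oguri, Asahata, and Maekawa compared VMC results with the Rice-Ueda type GA \cite{RU,OA,OAM}. They found the largest discrepancy at half-filling. The GA has a BR transition there at the charge transfer energy $\Delta_0\approx3.35$, and they concluded that the GF has none. They also noticed an apparent cusp in the energy as a function of filling, and raised the possibility of an insulator with $d$-hole fraction $n_d<1$. Finally, they observed that the momentum distribution is nearly flat inside the Fermi surface. These findings rest on finite lattices and on an expansion about the fully projected state.

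Two later developments bear on the problem. Li \cite{Li} and Kaneko {\em et al.}\ \cite{Kaneko} found by VMC that the fully projected half-filled Fermi sea on the square lattice is N\'eel ordered, and a field-theoretic explanation has been proposed \cite{Sarma}. Petrica \cite{Petrica} proved a Lee-Yang theorem for the norm of a partially projected state, which excludes singularities before full projection. He also bounded the spin correlations of the projected state by the weights of pairs of charge defects. The BR transition is a separate question, because it concerns the minimum of the energy and depends on the rate at which charge defects disappear.

In this paper we determine that rate for the three-band GF. We show that, for a momentum-independent $p$-$d$ mixing, the norm at half-filling is exactly the generating function of the staggered magnetization of the projected Fermi sea. The GA amounts to replacing this magnetization by its saturated value. Monotonicity properties of the norm extend the result to the actual GF and to small doping. We obtain a necessary and sufficient condition for the BR transition, two-sided bounds on its position, and an answer to the question of the cusp. All statements concern the variational state, not the true ground state. The N\'eel order itself is taken from the literature, and it is used only where this is stated.

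The GF and its basic properties are given in Sec.~\ref{sec:GF}. The BR transition and the charge gap are treated in Sec.~\ref{sec:results}, and the momentum distribution function in Sec.~\ref{sec:nk}. Section~\ref{sec:summary} is a summary. The appendix proves the general properties of the norm and discusses the single-band model.

\section{GUTZWILLER WAVE FUNCTION}
\label{sec:GF}

We use the hole notation of Ref.~\cite{OAM} and put $t_{pd}=1$. The Hamiltonian is
\begin{equation}
{\cal H}={\cal H}_{pd}+\Delta_0(\widehat N_p-\widehat N_d),\qquad
{\cal H}_{pd}=-\sum_{k\sigma}V_k\,(d^\dagger_{k\sigma}a_{k\sigma}+a^\dagger_{k\sigma}d_{k\sigma}),
\end{equation}
with $\Delta_0>0$ and with double occupancy of Cu sites forbidden. Here $a^\dagger_{k\sigma}$ creates a hole in the combination of O orbitals which hybridizes with $d_{k\sigma}$, and
\begin{equation}
V_k^2=4(1-\nu_k),\qquad \nu_k=(\cos k_x+\cos k_y)/2 .
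\end{equation}
The lattice has $N=L^2$ unit cells, with $L$ even and periodic-antiperiodic boundary conditions. There are $N_h=n_hN$ holes, with $0<n_h<2$ and $N_h$ even. The Fermi sea $\F$ consists of the $N_h/2$ wave numbers with the largest $V_k$. At half-filling it is $\F_0=\{k:\nu_k<0\}$, and no allowed $k$ lies on its boundary. A bar denotes the average over $\F$.

Up to normalization, the GF is
\begin{equation}
|\Psi\rangle=P|\Phi\rangle,\qquad
|\Phi\rangle=\prod_{k\in\F,\,\sigma}(d^\dagger_{k\sigma}+r_ka^\dagger_{k\sigma})|0\rangle,\qquad
P=\prod_i(1-n^d_{i\uparrow}n^d_{i\downarrow}).
\label{eq:GF}
\end{equation}
The variational parameter $\Dt$ enters through
\begin{equation}
r_k=\frac{v_k}{u_k}=\frac{V_k}{\varepsilon_k+\Dt},\qquad
\varepsilon_k=\sqrt{\Dt^2+V_k^2},\qquad u_k^2=1-v_k^2=\frac12\Bigl(1+\frac{\Dt}{\varepsilon_k}\Bigr).
\end{equation}
We write $x_k=r_k^2$, and we shall also use states of the form (\ref{eq:GF}) with other positive $x_k$.

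Label the modes by $\alpha=(k,\sigma)$, and let $R$ be the set of modes whose hole is in the $d$ orbital. Different sets $R$ give orthogonal states, so the norm is
\begin{equation}
\Nm=\langle\Psi|\Psi\rangle=Q(\lambda)\prod_{k\in\F,\sigma}x_k,\qquad
Q(\lambda)=\sum_RW_R\prod_{\alpha\in R}\lambda_\alpha,\qquad
W_R=\Bigl\|P\prod_{\alpha\in R}d^\dagger_\alpha|0\rangle\Bigr\|^2 .
\label{eq:Q}
\end{equation}
Here $\lambda_\alpha=1/x_k$ for $k\in\F$ and $\lambda_\alpha=0$ otherwise. The terms of $Q$ define a probability distribution for $R$. The mean of $|R|$ is $Nn_d$, and for $k\in\F$ the probability of $\alpha\notin R$ is $n^p_k=\langle a^\dagger_{k\sigma}a_{k\sigma}\rangle$. We put $n_p=n_h-n_d$.

Adding a hole cannot remove a double occupancy, so
\begin{equation}
Pd^\dagger_\alpha P=Pd^\dagger_\alpha .
\label{eq:PdP}
\end{equation}
This gives $W_{R\cup\{\alpha\}}\le W_R$, and hence $n^p_k\ge x_k/(1+x_k)$.

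Equation (\ref{eq:PdP}) also determines the hopping energy. For $k\in\F$ we have $a_\alpha|\Phi\rangle=r_kd_\alpha|\Phi\rangle$ and $(d^\dagger_\alpha d_\alpha+a^\dagger_\alpha a_\alpha)|\Phi\rangle=|\Phi\rangle$. Since $a_\alpha$ commutes with $P$,
\begin{equation}
\langle\Psi|d^\dagger_\alpha a_\alpha|\Psi\rangle=r_k\langle\Phi|Pd^\dagger_\alpha d_\alpha|\Phi\rangle=r_k(1-n^p_k)\,\Nm .
\label{eq:hop}
\end{equation}
For $k\notin\F$ the left side vanishes. The energy per unit cell is therefore
\begin{equation}
E(\Dt,n_h)=E_{pd}+\Delta_0(n_p-n_d),\qquad
E_{pd}=-2n_h\,\overline{V_kr_k(1-n^p_k)} .
\label{eq:E}
\end{equation}
With the lower bound on $n^p_k$ we obtain
\begin{equation}
|E_{pd}|\le n_h\,\overline{V_k^2/\varepsilon_k}.
\label{eq:Efree}
\end{equation}

Four further properties are proved in the appendix.
\begin{itemize}
\item[(i)] The mean of $|R|$ is nondecreasing in each $\lambda_\alpha$. It increases by at most one when one $\lambda_\alpha$ is raised from zero to any value.
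\item[(ii)] Let $s=\min(1,n_h)-n_d$. If $x_k=x$ for all $k\in\F$, then $s/x$ is nonincreasing in $x$.
\item[(iii)] The limit $N\to\infty$ of $n_d$ exists for constant $x>0$. The limits of $n_d$ and $E_{pd}$ exist for every finite $\Dt$, and are continuous in $\Dt$.
\item[(iv)] For every finite $\Dt$, the limiting energy $E(\Dt,n_h)$ is differentiable in $n_h$ at $n_h=1$.
\end{itemize}
Unless stated otherwise, $N\to\infty$ is taken first. The variational energy is $E_{\rm var}(n_h)=\inf_{\Dt}E(\Dt,n_h)$.

\section{EXACT AND GA RESULTS}
\label{sec:results}

\subsection{Norm at half-filling}

Let $|\Phi_0\rangle$ be the normalized state in which the $d$ orbitals with $k\in\F_0$ are filled for both spins. Then $P|\Phi_0\rangle$ is the fully projected Fermi sea. Put $\eta_i=+1$ on sublattice $A$ and $\eta_i=-1$ on sublattice $B$, and let
\begin{equation}
\M=\sum_i\eta_i\,(n^d_{i\uparrow}-n^d_{i\downarrow}).
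\end{equation}

{\em Theorem 1. Let $n_h=1$ and $x_k=x$. On every finite lattice,}
\begin{equation}
\Nm=\langle\Phi_0|P\,e^{h\M}|\Phi_0\rangle,\qquad \cosh h=1+x .
\label{eq:dual}
\end{equation}

To prove this, let $K_0$ be the one-particle projector onto $\F_0$, and put $\Gamma=2K_0-1$. A shift by $(\pi,\pi)$ exchanges $\F_0$ with its complement, so $\Gamma$ connects only different sublattices. Since also $\Gamma^2=1$,
\begin{equation}
\Gamma=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},\qquad
K_0=\frac12\begin{pmatrix}1\\U^\dagger\end{pmatrix}\begin{pmatrix}1&U\end{pmatrix},
\label{eq:U}
\end{equation}
with $U$ unitary. We denote submatrices by square brackets, and evaluate the two sides of Eq.~(\ref{eq:dual}) separately.

The $d$-hole density matrix of $|\Phi\rangle$ is $K_0/(1+x)$, and $\langle\Phi|\Phi\rangle=(1+x)^N$. Put $g=\tanh h$, so that $1-g^2=(1+x)^{-2}$. Wick's theorem gives
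\begin{equation}
\Nm=(1+x)^N\sum_S(g^2-1)^{|S|}(\det K_0[S])^2=\cosh^N\!h\;\langle\Phi_0|g^{2D}|\Phi_0\rangle ,
\label{eq:thin}
\end{equation}
where $S$ runs over sets of Cu sites and $D$ is the number of doubly occupied sites. In $|\Phi_0\rangle$ the number of empty sites is also $D$. We may therefore write
\begin{equation}
g^{2D}=\prod_i\frac{1+g}{2}\Bigl[1-e^{-2h}(2n^d_{i\uparrow}-1)(2n^d_{i\downarrow}-1)\Bigr].
\end{equation}
The expectation value of $\prod_{i\in S}(2n^d_{i\sigma}-1)$ is $\det\Gamma[S]$. For $S=I\cup J$ with $I\subset A$ and $J\subset B$, this determinant vanishes unless $|I|=|J|$, and then equals $(-1)^{|I|}|\det U[I,J]|^2$. Using $(1+g)\cosh h=e^h$, we find
\begin{equation}
\Nm=2^{-N}\sum_{|I|=|J|}e^{h(N-2|I|-2|J|)}\,|\det U[I,J]|^4 .
\label{eq:minor}
\end{equation}

For the right side, consider the configuration obtained from the N\'eel state by reversing the spins on $I\cup J$. It has $\M=N-2|I|-2|J|$, and its up spins occupy $(A\setminus I)\cup J$. By Eq.~(\ref{eq:U}), these up-spin positions have probability $2^{-N/2}|\det U[I,J]|^2$ in $|\Phi_0\rangle$. The down-spin positions have probability $2^{-N/2}|\det U[A\setminus I,B\setminus J]|^2$. The two are equal, because complementary minors of a unitary matrix have the same modulus. Summing over configurations gives Eq.~(\ref{eq:minor}) again, which proves the theorem.

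The squared-determinant form of the projected amplitudes is known \cite{LiYang}. A similar use of one sum of minors in two bases relates the stabilizer and Shannon-R\'enyi entropies of free fermions \cite{Trino}.

The staggered magnetization of the projected Fermi sea in the field $h$ is
\begin{equation}
m_N(h)=\frac1N\frac{d}{dh}\ln\langle\Phi_0|Pe^{h\M}|\Phi_0\rangle .
\end{equation}
It vanishes at $h=0$, is nondecreasing, and is at most one. Since $Nn_p=x\,d\ln\Nm/dx$, Theorem 1 gives
\begin{equation}
n_p=m_N(h)\,\tau,\qquad \tau=\tanh\frac h2=\sqrt{\frac{x}{2+x}} .
\label{eq:np}
\end{equation}
By property (iii), $m(h)=\lim_Nm_N(h)$ exists for $h>0$. We define the spontaneous staggered magnetization by
\begin{equation}
m_0=\lim_{h\to+0}m(h),\qquad 0\le m_0\le1 .
\end{equation}

Equation (\ref{eq:np}) identifies the error of the GA. Define the renormalization factor $q$ by $\overline{\langle d^\dagger_\alpha a_\alpha\rangle}=\sqrt{q\,n_pn_d}$. For constant $x$, Eq.~(\ref{eq:hop}) gives $q=xn_d/n_p$. Eliminating $x$ with Eq.~(\ref{eq:np}), we obtain
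\begin{equation}
q=\frac{1-n_d}{1-n_d/2}\cdot\frac{1-n_p^2}{m(h)^2-n_p^2}.
\end{equation}
The first factor is that of Rice and Ueda \cite{RU}. The GA is thus recovered by setting $m(h)=1$, the value for the classical N\'eel state.

\subsection{Brinkman-Rice transition}

We return to $x_k=r_k^2$. At half-filling,
\begin{equation}
E(\Dt,1)=-\Delta_0-|E_{pd}|+2\Delta_0n_p .
\label{eq:Ehalf}
\end{equation}
Let $x_-\le x_k\le x_+$ on $\F_0$, and let $h_\pm$ and $\tau_\pm$ be the corresponding values of $h$ and $\tau$. Property (i) and Eq.~(\ref{eq:np}) give
\begin{equation}
m_0\,\tau_-\le n_p\le m(h_+)\,\tau_+ .
\label{eq:npbound}
\end{equation}
Equations (\ref{eq:Efree}) and (\ref{eq:npbound}) show that $E\to-\Delta_0$ for $\Dt\to\infty$. For $\Dt\to-\infty$ we have $n^p_k\to1$ and $E\to\Delta_0$. Define
\begin{equation}
\Delta_0^{\rm c}=\sup_{\Dt}\frac{|E_{pd}|}{2n_p}.
\end{equation}
For $\Delta_0<\Delta_0^{\rm c}$ some $\Dt$ gives $E<-\Delta_0$. By continuity the minimum is then attained at a finite $\Dt$, where $n_d<1$. For $\Delta_0>\Delta_0^{\rm c}$ every finite $\Dt$ gives $E>-\Delta_0$. The optimum is then the limit $\Dt\to\infty$, with $n_d=1$ and $E_{pd}=0$. A finite $\Delta_0^{\rm c}$ is therefore the BR transition.

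{\em Theorem 2. The BR transition occurs if and only if $m_0>0$, and}
\begin{equation}
\frac{2(1+4/\pi^2)}{m_0}\le\Delta_0^{\rm c}\le\Delta^*\equiv\frac{2\sqrt2\,(1+4/\pi^2)}{m_0}.
\label{eq:main}
\end{equation}

The two numerators are approximately $2.811$ and $3.975$. For $m_0=1$ the interval contains the GA value $2\sqrt2\sqrt{1+4/\pi^2}\approx3.35$.

For the proof, note that $4\le V_k^2\le8$ on $\F_0$ and $\overline{V_k^2}=4(1+4/\pi^2)$. We derive the upper bound in a form valid at any filling. Let $V_->0$ be a lower bound of $V_k$ on $\F$, and put $\varepsilon_-=(\Dt^2+V_-^2)^{1/2}$. For $\Dt\ge0$, $x_k$ is nondecreasing in $V_k$. We may thus take $x_-=(\varepsilon_--\Dt)/(\varepsilon_-+\Dt)$, for which
\begin{equation}
\tau_-^2=\frac{V_-^2}{(\varepsilon_-+\Dt)(3\varepsilon_-+\Dt)}\ge\frac{V_-^2}{8\varepsilon_-^2}.
\end{equation}
Equation (\ref{eq:Efree}) then yields
\begin{equation}
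|E_{pd}|\le2b\,\tau_-,\qquad b=\sqrt2\,n_h\overline{V_k^2}/V_- .
\label{eq:b}
\end{equation}
For $\Dt<0$ the $x_k$ are larger, and the right side of Eq.~(\ref{eq:Efree}) is smaller, than at $\Dt=0$. So Eq.~(\ref{eq:b}) also holds there, with $x_-=1$. At half-filling we take $V_-=2$. Equations (\ref{eq:npbound}) and (\ref{eq:b}) give $\Delta_0^{\rm c}\le b/m_0=\Delta^*$.

For the lower bound, let $\Dt\to\infty$. Then $\Dt V_kr_k\to V_k^2/2$ uniformly, and $\overline{n^p_k}=n_p\to0$. Equation (\ref{eq:E}) gives $\Dt|E_{pd}|\to\overline{V_k^2}$. We take for $x_+$ the value at $V_k^2=8$, so that $\Dt\tau_+\to1$ and $m(h_+)\to m_0$. By Eq.~(\ref{eq:npbound}),
\begin{equation}
\liminf_{\Dt\to\infty}\frac{|E_{pd}|}{2n_p}\ge\frac{\overline{V_k^2}}{2m_0}.
\end{equation}
The right side is infinite if $m_0=0$. This completes the proof.

The same formulas explain why the transition is not seen on a finite lattice. There $m_N(h)=h\langle\M^2\rangle_0/N+O(h^3)$, where $\langle\cdots\rangle_0$ refers to the normalized projected Fermi sea. Hence $n_p=O(\Dt^{-2})$, while $|E_{pd}|$ is of order $\Dt^{-1}$. By Eq.~(\ref{eq:Ehalf}) the optimal $\Dt$ is finite for every $\Delta_0$, as found in Refs.~\cite{OA,OAM}. In an ordered state, however, $\langle\M^2\rangle_0/N$ is proportional to $N$. The expansion in $1/\Dt$ then does not commute with the thermodynamic limit.

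\subsection{Relation to N\'eel order}

VMC studies measure the ordered moment $M$ in zero field,
\begin{equation}
M^2=\limsup_{N\to\infty}\frac1{N^2}\Bigl\langle\Bigl(\sum_i\eta_i{\bf S}_i\Bigr)^2\Bigr\rangle_0 .
\end{equation}
We now show that
\begin{equation}
m_0\ge2M .
\label{eq:GKT}
\end{equation}
This is an inequality of the type due to Griffiths \cite{Griffiths} and to Koma and Tasaki \cite{KT}.

The squared overlaps of the projected Fermi sea with products of spin coherent states define a probability distribution for unit vectors ${\bf n}_i$. We denote its average by ${\sf E}$. For distinct sites, ${\sf E}\prod_i3n_i^{\mu_i}=\langle\prod_i2S_i^{\mu_i}\rangle_0$. The distribution is rotationally invariant, since the state is a singlet. The vector ${\bf Y}=3\sum_i\eta_i{\bf n}_i$ satisfies
\begin{equation}
|{\bf Y}|\le3N,\qquad {\sf E}\,{\bf Y}^2=4\Bigl\langle\Bigl(\sum_i\eta_i{\bf S}_i\Bigr)^2\Bigr\rangle_0+6N .
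\end{equation}
For any $M'<M$, the event $Y^z\ge2M'N$ therefore has probability bounded away from zero along a subsequence of $N$. For $g=\tanh h\le1/6$, the inequality $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$ gives
\begin{equation}
\langle e^{h\M}\rangle_0=\cosh^N\!h\;{\sf E}\prod_i(1+3g\eta_in_i^z)\ge{\sf E}\,e^{gY^z-9g^2N}.
\end{equation}
It follows that $\int_0^hm(h')\,dh'\ge2Mg-9g^2$. Dividing by $h$ and letting $h\to0$ proves Eq.~(\ref{eq:GKT}).

N\'eel order of the projected Fermi sea thus forces a BR transition, at
\begin{equation}
\Delta_0^{\rm c}\le\sqrt2\,(1+4/\pi^2)/M .
\end{equation}
Li's finite-size extrapolation gives $M\approx0.17$ \cite{Li}, and the order was confirmed in Ref.~\cite{Kaneko}. With this numerical input we obtain $\Delta_0^{\rm c}\lesssim12$.

\subsection{Doping and the charge gap}

The jump of the chemical potential at half-filling is
\begin{equation}
\epsilon_{\rm gap}=\lim_{\delta\to+0}\frac{E_{\rm var}(1+\delta)+E_{\rm var}(1-\delta)-2E_{\rm var}(1)}{\delta}.
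\end{equation}
The bounds below hold for both the upper and the lower limit.

{\em Theorem 3. (a) If the energy at half-filling is minimized at a finite $\Dt$, then $\epsilon_{\rm gap}\le0$. This applies whenever $\Delta_0<\Delta_0^{\rm c}$. (b) If $m_0>0$ and $\Delta_0>\Delta^*$, then}
\begin{equation}
2\Delta_0-\frac{4\Delta^{*2}}{\Delta_0}\le\epsilon_{\rm gap}\le2\Delta_0 .
\label{eq:gap}
\end{equation}

Part (a) excludes, within the GF, the insulator with $n_d<1$ considered in Ref.~\cite{OAM}. Part (b) shows that, if $m_0>0$, there is a true cusp for $\Delta_0>\sqrt2\,\Delta^*$. Its size approaches the GA value $2\Delta_0$ at large $\Delta_0$.

For (a), let $\Dt_{\rm opt}$ be a minimizer at $n_h=1$. Then $E_{\rm var}(1\pm\delta)\le E(\Dt_{\rm opt},1\pm\delta)$, with equality at $\delta=0$. The claim follows from property (iv).

For (b), Theorem 2 gives $E_{\rm var}(1)=-\Delta_0$. Let $n_h=1+\delta$, with $\delta$ small and of either sign. In terms of $s$ defined in property (ii),
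\begin{equation}
E+\Delta_0=\Delta_0(|\delta|+2s)-|E_{pd}| .
\label{eq:Edope}
\end{equation}
Let $s_\delta(x)$ be the value of $s$ for constant $x_k=x$. The Fermi sea differs from $\F_0$ by the addition or removal of $|\delta|N$ modes. Property (i) and Eq.~(\ref{eq:np}) therefore give
\begin{equation}
m_0\tau-|\delta|\le s_\delta(x)\le\tau,\qquad s_\delta(x_-)\le s\le s_\delta(x_+).
\label{eq:s}
\end{equation}
For $\Dt\to\infty$, both $s$ and $E_{pd}$ tend to zero. Hence $E_{\rm var}+\Delta_0\le\Delta_0|\delta|$, which is the upper bound in Eq.~(\ref{eq:gap}).

For the lower bound, put $\tau_1=2|\delta|/m_0<1$ and $\xi=\tau_-/\tau_1$. Let $x_1$ be the value of $x$ corresponding to $\tau_1$. If $\xi\ge1$, Eq.~(\ref{eq:s}) gives $s\ge(2\xi-1)|\delta|$. If $\xi\le1$, property (ii) and $x=2\tau^2/(1-\tau^2)$ give
\begin{equation}
s\ge\frac{x_-}{x_1}\,s_\delta(x_1)\ge(1-\tau_1^2)\,\xi^2|\delta| .
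\end{equation}
Let $\varphi(\xi)$ equal $\xi^2$ for $\xi\le1$ and $2\xi-1$ for $\xi\ge1$. Equations (\ref{eq:b}) and (\ref{eq:Edope}) show that, for every $\Dt$,
\begin{equation}
\frac{E+\Delta_0}{|\delta|}\ge\Delta_0+2\Delta_0(1-\tau_1^2)\,\varphi(\xi)-\frac{4b}{m_0}\,\xi .
\end{equation}
As $\delta\to0$, we have $\tau_1\to0$ and $b/m_0\to\Delta^*<\Delta_0$. For small $\delta$ the minimum over $\xi$ therefore lies at $\xi<1$, and it tends to $\Delta_0-2\Delta^{*2}/\Delta_0$. Adding the results for the two signs of $\delta$ proves Eq.~(\ref{eq:gap}).

\section{MOMENTUM DISTRIBUTION FUNCTION}
\label{sec:nk}

The momentum distribution in the bonding band is $n(k)=\langle\gamma^\dagger_{k\sigma}\gamma_{k\sigma}\rangle$, where $\gamma^\dagger_{k\sigma}=u_kd^\dagger_{k\sigma}+v_ka^\dagger_{k\sigma}$. The results of this section hold at every filling and on every finite lattice.

The state $(1-P)d^\dagger_{i\sigma}|\Psi\rangle$ has exactly one doubly occupied site, namely $i$. These states are orthogonal for different $i$, and their squared norms are $\langle n^d_{i,-\sigma}\rangle\Nm$. Hence
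\begin{equation}
\|(1-P)d^\dagger_{k\sigma}|\Psi\rangle\|^2=\tfrac12n_d\,\Nm .
\label{eq:leak}
\end{equation}
For $k\in\F$ we have $\gamma^\dagger_{k\sigma}|\Phi\rangle=0$. With Eq.~(\ref{eq:PdP}) this gives $\gamma^\dagger_{k\sigma}|\Psi\rangle=u_k(1-P)d^\dagger_{k\sigma}|\Psi\rangle$, and therefore
\begin{equation}
n(k)=1-\frac{n_d}{4}\Bigl(1+\frac{\Dt}{\varepsilon_k}\Bigr)\qquad(k\in\F).
\label{eq:nk}
\end{equation}
This is the three-band counterpart of the constant value $1-n/2$ in the fully projected single-band GF at density $n$ \cite{MV}.

Equation (\ref{eq:nk}) accounts for the flatness observed in Ref.~\cite{OAM}. Indeed, $|d(\Dt/\varepsilon_k)/d\ln V_k|\le2/(3\sqrt3)$, and $V_k$ varies by at most a factor $\sqrt2$ on $\F_0$. At half-filling, $n(k)$ thus varies by less than $0.034$ inside the Fermi surface, for every $\Dt$.

For $k\notin\F$ we have $a_{k\sigma}|\Psi\rangle=0$. Equation (\ref{eq:leak}) then gives
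\begin{equation}
n(k)=u_k^2\bigl(1-\langle d_{k\sigma}d^\dagger_{k\sigma}\rangle\bigr)\le u_k^2(1-n_d/2).
\end{equation}
Comparison with Eq.~(\ref{eq:nk}) shows that $n(k)$ drops by at least $v_k^2$ across the Fermi surface. The jump therefore survives throughout the region $\Delta_0<\Delta_0^{\rm c}$.

\section{SUMMARY}
\label{sec:summary}

We have shown that the BR transition of the three-band GF is governed by the staggered magnetization of the projected Fermi sea. The transition occurs if and only if $m_0>0$, and $m_0$ fixes its position within a factor $\sqrt2$. Below the transition the variational energy has no charge gap and $n(k)$ has a finite jump. Sufficiently far above it, the gap is positive and approaches $2\Delta_0$.

We have not proved that $m_0>0$ on the square lattice. We have proved that it follows from N\'eel order, for which there is published numerical evidence. The N\'eel order reported in Refs.~\cite{Li,Kaneko} and the absence of the transition reported in Refs.~\cite{OA,OAM} cannot both hold in the thermodynamic limit. Since the transition is absent on every finite lattice in any case, the evidence favors a transition at finite $\Delta_0$.

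\appendix
\section{PROPERTIES OF THE NORM}

\subsection{Monotonicity}

The mixed determinant of $N\times N$ matrices $L_1,L_2,L_3$ is $\sum\prod_j\det L_j[S_j]$, summed over ordered partitions $(S_1,S_2,S_3)$ of the sites. We use the following theorem of Borcea and Br\"and\'en \cite{BB}. Suppose that each $L_j$ is a Hermitian matrix plus a linear combination of positive semidefinite matrices with coefficients $\lambda_\alpha$. Then the mixed determinant either vanishes identically or is nonzero whenever all ${\rm Im}\,\lambda_\alpha>0$.

By the Cauchy-Binet formula, $Q(\lambda)$ is the mixed determinant of $L_\uparrow$, $L_\downarrow$ and the unit matrix, where $L_\sigma=\sum_k\lambda_{k\sigma}|k\rangle\langle k|$. Since $Q(0)=1$, it has this nonvanishing property. By Hurwitz's theorem the property persists when some variables are set to zero. Properties (i) and (ii) are standard consequences \cite{BBL}, which we derive for completeness.

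Fix $\alpha$, multiply the other variables by $z$, and write $Q=Q_0(z)+\lambda_\alpha Q_1(z)$. Both polynomials have nonnegative coefficients and equal one at $z=0$. Since $Q\ne0$ for ${\rm Im}\,z>0$ and ${\rm Im}\,\lambda_\alpha>0$, the rational function $\phi=Q_0/Q_1$ has ${\rm Im}\,\phi\ge0$ in the upper half plane. Thus
\begin{equation}
\phi(z)=c+c'z-\sum_j\frac{c_j}{z+z_j},\qquad c',c_j\ge0,\quad z_j>0 .
\end{equation}
On $z\ge0$ this function is positive, nondecreasing and concave, so $0\le\phi'(1)/\phi(1)\le1$. The mean of $|R|$ is $Q_0'(1)/Q_0(1)$ given $\alpha\notin R$, and $1+Q_1'(1)/Q_1(1)$ given $\alpha\in R$. The second exceeds the first by $1-\phi'(1)/\phi(1)$, which lies in $[0,1]$. Raising $\lambda_\alpha$ only raises the probability of $\alpha\in R$. This proves (i).

For constant $x$, $Q$ is a polynomial in $1/x$ of degree $l\le\min(N,N_h)$. It has no nonreal zeros, so $Q=\prod_{j=1}^l(1+y_j/x)$ with $y_j>0$. Then
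\begin{equation}
Ns=\min(N,N_h)-l+\sum_j\frac{x}{x+y_j},
\end{equation}
which proves (ii).

\subsection{Thermodynamic limit}

Let $K_\sigma$ be a matrix which is diagonal in $k$, with complex eigenvalues $|K_\sigma(k)|\le\kappa<1$. Put
\begin{equation}
Z(z)=\sum_S(-z)^{|S|}\det K_\uparrow[S]\det K_\downarrow[S],\qquad f[K](z)=N^{-1}\ln Z(z).
\end{equation}
For $K_\sigma(k)=\lambda_\alpha/(1+\lambda_\alpha)$, Wick's theorem gives $Q=Z(1)\prod_\alpha(1+\lambda_\alpha)$. These eigenvalues stay below one uniformly in $N$, because $x_k$ is bounded away from zero on $\F$.

As in Ref.~\cite{Petrica}, we locate the zeros with Asano's lemma \cite{Asano}. It states that if $c_0+c_1y+c_2y'+c_3yy'\ne0$ for $|y|,|y'|<1/\kappa$, then $c_0+c_3z\ne0$ for $|z|<1/\kappa^2$. The product $\det(1+yK_\uparrow)\det(1+y'K_\downarrow)$, with diagonal matrices $y$ and $y'$, is nonzero when all $|y_i|,|y_i'|<1/\kappa$. Applying the lemma at every site shows that $Z(z)\ne0$ for $|z|<1/\kappa^2$. Since $Z$ has degree at most $N$, we have $|f|\le-\ln(1-\kappa^2|z|)$.

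Choose $\kappa<\kappa_1<1$ and $1<\rho<\kappa_1^{-2}$, and let $|z|\le\rho$. The function $Z$ is affine in each $K_\sigma(k)$, and has no zero for $|K_\sigma(k)|\le\kappa_1$. Hence $|\partial\ln Z/\partial K_\sigma(k)|\le1/(\kappa_1-\kappa)$, and
\begin{equation}
|f[K]-f[K']|\le\frac1{(\kappa_1-\kappa)N}\sum_{k\sigma}|K_\sigma(k)-K'_\sigma(k)| .
\label{eq:lip}
\end{equation}

Both $n_d$ and $E_{pd}$ have the form $N^{-1}\sum_{k\in\F,\sigma}w_k(1-n^p_k)$, with $w_k$ continuous. For $k\in\F$,
\begin{equation}
1-n^p_k=K_\sigma(k)+K_\sigma(k)[1-K_\sigma(k)]\,\frac{\partial\ln Z(1)}{\partial K_\sigma(k)} .
\end{equation}
Each of the two quantities is therefore an elementary Riemann sum plus
\begin{equation}
\frac{d}{d\zeta}f[K+\zeta wK(1-K)](1)\Big|_{\zeta=0}=\sum_{j\ge1}e_j ,
\end{equation}
where $e_j$ comes from the coefficient of $z^j$. We take $\kappa$ strictly above the physical eigenvalues and apply Cauchy's estimates in $\zeta$ and $z$. For two Fermi seas which differ by $|\delta|N$ modes, this gives
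\begin{equation}
|e_j|\le C\rho^{-j},\qquad|e_j(\F)-e_j(\F')|\le C\rho^{-j}|\delta| .
\label{eq:cauchy}
\end{equation}
The constant $C$ is independent of $N$, and locally uniform in $\Dt$ and $n_h$.

By the linked-cluster theorem \cite{MV}, $e_j$ is a finite sum of connected diagrams with $j$ vertices. Two lines enter and two leave each vertex. One line carries $wK(1-K)$ and the others carry $K$. Each diagram is a Riemann sum over loop momenta of a bounded function which is continuous almost everywhere. It therefore converges, and its limit is continuous in $\Dt$. Together with Eq.~(\ref{eq:cauchy}), this proves (iii).

\subsection{Dependence on the filling}

By Eq.~(\ref{eq:cauchy}) and dominated convergence, it suffices to prove (iv) for a single limiting diagram. The momentum of each line is a linear form in the loop momenta, with coefficients $0$ or $\pm1$. Assigning one common momentum to all lines satisfies momentum conservation. It follows that no form is zero, and that proportional forms are equal. We group lines with equal forms into classes $c$. The diagram is then the average over loop momenta of $\prod_c\psi_c(k_c)1_\F(k_c)$, with continuous $\psi_c$. The momenta of any two different classes are independent and uniformly distributed.

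Changing $n_h$ from $1$ to $1+\delta$ adds or removes a shell of measure $|\delta|/2$. Terms in which two or more classes lie in the shell are $O(\delta^2)$. The remaining change is
\begin{equation}
{\rm sgn}(\delta)\sum_c\int_{\rm shell}\frac{d^2k}{(2\pi)^2}\,\psi_c(k)\,G_c(k),
\end{equation}
where $G_c(k)$ is the average of the other factors at $k_c=k$ and $\delta=0$.

The function $G_c$ is continuous. To see this, choose $k_c$ as one of the loop momenta. At fixed $k_c$ every other $k_{c'}$ is still uniformly distributed, and a change of $k_c$ only translates the factor $\psi_{c'}1_{\F_0}$. These factors are bounded, and translation is continuous in $L^1$.

The density of states diverges logarithmically at $\nu_k=0$. By this and the symmetry $k_x\leftrightarrow k_y$, the normalized shell measure tends to equal point masses at $(\pi,0)$ and $(0,\pi)$, for both signs of $\delta$. The two one-sided derivatives therefore exist and agree. The elementary term is treated in the same way, which proves (iv).

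\subsection{Remarks on the single-band model}

The same criterion holds for the single-band GF $g^D|\Phi_0\rangle$ on the half-filled square lattice. Equations (\ref{eq:dual}) and (\ref{eq:thin}) give the exact double occupancy
\begin{equation}
d(g)=\frac{g\,[m(h)-g]}{2(1-g^2)},\qquad g=\tanh h .
\label{eq:d}
\end{equation}
Setting $m=1$ gives the GA result $d=g/[2(1+g)]$.

Split the hopping term, of amplitude $t$, into parts which change $D$ by $+1$, $0$ and $-1$. Their expectation values per site are $T_1$, $T_0$ and $T_1$. Since $|\Phi_0\rangle$ is an eigenstate of the hopping term, with energy $\epsilon_0<0$ per site, commuting $g^D$ through each part gives $\epsilon_0=(g+g^{-1})T_1+T_0$. For on-site repulsion $U_0$, the energy per site is thus
\begin{equation}
E=\frac{2g\epsilon_0+(1-g)^2T_0}{1+g^2}+U_0\,d .
\end{equation}
On each bond, the $D$-conserving part has norm $t$ and acts only if one of the two sites is empty or doubly occupied. Hence $|T_0|\le8td$.

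If $m_0=0$, then $d=o(g)$, and a small $g>0$ gives $E<0$ for every $U_0$. If $m_0>0$, then $d/g\to m_0/2$. Since $d$ is increasing, $d/g$ is bounded below on $(0,1]$, and $g=0$ is optimal for large finite $U_0$. The single-band GF therefore has a BR transition if and only if $m_0>0$.

Equation (\ref{eq:d}) also holds on the chain. There the exact $d(g)$ of Ref.~\cite{MV} corresponds to $m=2g\ln(1/g)/(1-g^2)$. This vanishes as $g\to0$, in agreement with the known absence of the transition in one dimension.

\end{document}
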